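# Conformal geodesics and asymptotically totally geodesic maps: sharp bounds, higher dimensions, and exact harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto characterized conformal geodesics at the infinity of a Poincaré–Einstein manifold as the boundary values of formal harmonic series $u$ on $\mathbb H^2$ with $|\nabla du|=o(e^{-2r})$. We prove a characterization for arbitrary proper $C^2$ maps, from domains of any dimension, without assuming harmonicity or any boundary regularity. We determine the least possible size of $\nabla du$ at infinity. For domains of dimension at least three, the characterization holds for every exact harmonic extension that is $C^1$ up to the boundary. For $\mathbb H^2$, exact harmonic maps on collars approach the optimal bound, but the global non-formal version of Matsumoto's theorem is false.

## 1. Introduction

### 1.1. Previous results

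Let $X$ be conformally compact Einstein and let $\gamma:\partial_\infty\mathbb H^2\to\partial_\infty X$ be a smooth immersion. Matsumoto [M, Theorem 0.1] proved the following.

* The curve $\gamma$ has formal polyhomogeneous harmonic extensions, and they all satisfy $|\nabla du|=O(e^{-2r})$.
* One of them satisfies $|\nabla du|=o(e^{-2r})$ if and only if $\gamma$ is a conformal geodesic.

This is a variant of a theorem of Fine and Herfray [FH] on formal minimal surfaces. Kuo [K] extended [FH] to indefinite signature and studied local diffeomorphisms preserving the resulting surfaces. All these results assume an expansion at the boundary. Higher-dimensional generalizations are suggested in [M] but not pursued.

Exact harmonic extensions were constructed by Li–Tam [LT] and Akutagawa–Matsumoto [AM]. Submanifolds whose conformal geodesics are ambient conformal geodesics were characterized by boundary invariants by Belgun [B] and Curry–Gover–Snell [CGS].

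### 1.2. Setting

Let $(Y^{q+1},h_+)$ and $(X^{n+1},g_+)$ be conformally compact Riemannian manifolds, with $q\ge1$, $n\ge2$ and boundaries $N$ and $M$. We assume only that near infinity

$$h_+=\frac{ds^2+h_s}{s^2},\quad h_s=h-s^2Q+O(s^3),\qquad g_+=\frac{dx^2+g_x}{x^2},\quad g_x=g-x^2P+O(x^3).\tag{1}$$

The remainders are required to keep their order under repeated differentiation by $s\partial_s$, $x\partial_x$ and vector fields on the boundary.

Conformally compact Einstein metrics with smooth conformal infinity have this form [CDLS, FG]. For them, $P$ is the Schouten tensor if $n\ge3$ and the Möbius structure used in [M] if $n=2$. We also regard $P,Q$ as endomorphisms.

Write $Y_\delta=(0,\delta]\times N$, with points $(s,t)$. The function $s$ is comparable to $e^{-r}$, where $r$ is the distance from a fixed point. An *extension* of $\varphi:N\to M$ is a $C^2$ map $u:Y_\delta\to X$ with $u(s,\cdot)\to\varphi$ uniformly in $\overline X$ as $s\to0$.

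Along a regular curve $\gamma$ in $M$ there is a unique vector field $\beta$ with

$$\nabla_{\dot\gamma}\dot\gamma+2\langle\beta,\dot\gamma\rangle\dot\gamma-|\dot\gamma|^2\beta=0.\tag{2}$$

The curve is a *conformal geodesic* if

$$\mathcal C_M(\gamma):=\nabla_{\dot\gamma}\beta-\langle\beta,\dot\gamma\rangle\beta+\tfrac12|\beta|^2\dot\gamma-P\dot\gamma=0.$$

We define $\mathcal C_N$ in the same way from $h,Q$. A map $\varphi:N\to M$ is **circular** if it is a smooth immersion taking parametrized conformal geodesics to parametrized conformal geodesics.

For $Y=\mathbb H^2$ we take $s=2e^{-r}$ and $t\in\mathbb R/2\pi\mathbb Z$, so that $h_s=(1-s^2/4)^2dt^2$ and $Q=\frac12dt^2$. The equation $\mathcal C_N(c)=0$ says that $\tan(c/2)$ has zero Schwarzian derivative. Thus a circular map from $\partial_\infty\mathbb H^2$ is precisely a conformal geodesic in the sense of [M].

Call a $C^2$ immersion $\varphi$ **umbilic** if $\varphi^*g=\lambda^2h$ for a function $\lambda>0$ and $\varphi$ is totally umbilic. This is automatic for $q=1$. For a conformal immersion, umbilicity is equivalent to

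$$\nabla d\varphi(V,W)=\lambda^2h(V,W)\alpha-\langle\alpha,\varphi_*V\rangle\varphi_*W-\langle\alpha,\varphi_*W\rangle\varphi_*V\tag{3}$$

for a necessarily unique section $\alpha$ of $\varphi^*TM$. Indeed, put $\omega=d\log\lambda$. The conformal change formula for the connection gives $\alpha=\mathbf H-\lambda^{-2}\varphi_*\omega^\sharp$, where $\mathbf H$ is the mean curvature vector. In particular $\omega(V)=-\langle\alpha,\varphi_*V\rangle$.

For an umbilic immersion define

$$E(V)=\lambda^2\Big(\nabla_V\alpha-\langle\alpha,\varphi_*V\rangle\alpha+\tfrac12|\alpha|^2\varphi_*V-P\varphi_*V\Big)+\varphi_*QV,$$

$$\Omega(a)=(q+1)a^2+2\lambda^{-2}\big|E-\tfrac a2\,d\varphi\big|^2 .$$

Define $\kappa_\varphi\ge0$ pointwise by

$$\kappa_\varphi^2=\min_{a\in\mathbb R}\Omega(a)=\frac{2|E|^2}{\lambda^2}-\frac{2\langle E,d\varphi\rangle^2}{(3q+2)\lambda^4}.$$

The minimum is attained at $a_*=\frac{2}{3q+2}\lambda^{-2}\langle E,d\varphi\rangle$, and $\kappa_\varphi$ vanishes exactly where $E$ does. For curves, $\kappa_\varphi^2=\lambda^{-2}\big(2|E^\perp|^2+\frac85|E^\top|^2\big)$.

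### 1.3. New results

**Theorem A (arbitrary maps).** Let $u:Y_\delta\to X$ be a proper $C^2$ map with $|\nabla du|=O(s^2)$.

1. The map $u$ is an extension of an umbilic immersion $\varphi$ of class $C^{2,1}$.
2. If $|\nabla du|=o(s^2)$, then $\varphi$ is smooth and circular.
3. For almost every $t_0\in N$, and for every $t_0$ if $\varphi$ is smooth,
$$\limsup_{(s,t)\to(0,t_0)}s^{-2}|\nabla du|\ \ge\ \kappa_\varphi(t_0).$$

The bound is sharp: every smooth umbilic immersion has an extension with $|\nabla du|=\kappa_\varphi s^2+O(s^3)$.

**Corollary.** For a continuous map $\varphi:N\to M$, the following are equivalent:

* $\varphi$ is circular;
* $\varphi$ has an extension with $|\nabla du|=o(e^{-2r})$;
* $\varphi$ has an extension with $|\nabla du|=O(e^{-3r})$.

From now on, "harmonic" means that $\tau(u)=0$ exactly.

**Theorem B (harmonic maps, $q\ge2$).** Put $\mu=5/2$ if $q=2$ and $\mu=3$ if $q\ge3$. Every smooth umbilic immersion has a harmonic extension to some $Y_\delta$ that is $C^1$ up to $N$. *Every* such extension satisfies

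$$|\nabla du|=\sqrt2\,\lambda^{-1}|E|\,s^2+O(s^\mu).$$

Consequently, a proper harmonic map that is $C^1$ up to $N$ has circular boundary value if and only if $|\nabla du|=o(e^{-2r})$.

In particular, this applies to the global harmonic maps of [LT, AM].

**Theorem C (harmonic maps, $Y=\mathbb H^2$).** Let $\gamma:\partial_\infty\mathbb H^2\to M$ be a smooth immersion. For all small $\delta$ it has a harmonic extension $u_\delta:Y_\delta\to X$, $C^1$ up to the boundary, with

$$\big|s^{-2}|\nabla du_\delta|-\kappa_\gamma\big|\le C\delta\quad\text{on }Y_\delta,$$

where $C$ is independent of $\delta$. Hence, taking the infimum over harmonic extensions to collars,

$$\inf_u\ \limsup_{s\to0}\ \max_t\, s^{-2}|\nabla du|=\max\kappa_\gamma .$$

This number is zero if and only if $\gamma$ is a conformal geodesic.

**Theorem D (limits to further improvement).** There are a simply connected conformally compact Einstein $4$-manifold $X$ and a conformal geodesic $\gamma:\partial_\infty\mathbb H^2\to\partial_\infty X$ such that:

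1. no harmonic map $\mathbb H^2\to X$ with boundary value $\gamma$ satisfies $|\nabla du|=o(e^{-2r})$;
2. no extension of $\gamma$, harmonic or not, satisfies $|\nabla du|=o(e^{-3r})$.

The proof of Theorem A is local on $N$, so it also covers arcs of curves. We work only in Riemannian signature.

## 2. Circular immersions

The following lemma is essentially known; compare [B, Theorem 5.4] and [CGS]. The device of varying the initial acceleration appears in [K].

**Lemma 1.** A smooth immersion is circular if and only if it is umbilic and $E=0$.

*Proof.* Let $\varphi$ be umbilic. Let $c$ be a regular curve in $N$ with velocity $v$ and associated field $\beta$. By (3), the field associated with $\varphi\circ c$ through (2) is $\hat\beta=\alpha+\lambda^{-2}\varphi_*\beta$. Moreover,

$$\nabla_v(\lambda^{-2}\varphi_*\beta)=\lambda^{-2}\varphi_*\big(\nabla_v\beta-\omega(v)\beta+\omega(\beta)v\big)+\langle\beta,v\rangle\alpha,$$

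$$\langle\hat\beta,\varphi_*v\rangle=\langle\beta,v\rangle-\omega(v),\qquad |\hat\beta|^2=|\alpha|^2+\lambda^{-2}\big(|\beta|^2-2\omega(\beta)\big).$$

Substitution gives

$$\lambda^2\,\mathcal C_M(\varphi\circ c)=E(v)+\varphi_*\mathcal C_N(c).$$

So an umbilic immersion is circular if and only if $E=0$.

It remains to show that a circular $\varphi$ is umbilic when $q\ge2$. Eliminating $\beta$ puts the conformal geodesic equation in the form

$$\dddot c=3\frac{\langle\dot c,\ddot c\rangle}{|\dot c|^2}\ddot c-\frac32\frac{|\ddot c|^2}{|\dot c|^2}\dot c+(\text{terms independent of }\ddot c),$$

where dots denote covariant derivatives. The initial values $\dot c=v\ne0$ and $\ddot c=z$ are arbitrary. With $K=\nabla d\varphi$ and $\gamma=\varphi\circ c$,

$$\ddot\gamma=\varphi_*z+K(v,v),\qquad\dddot\gamma=\varphi_*\dddot c+3K(v,z)+(\nabla_vK)(v,v).$$

The equation for $\gamma$ is therefore a polynomial identity in $z$. For independent $v,z$, the coefficient of $\varphi_*v$ in its quadratic part gives $|\varphi_*z|^2/|\varphi_*v|^2=|z|^2/|v|^2$. So $\varphi$ is conformal. The normal component of its linear part gives $K(v,z)^\perp=0$ whenever $v\perp z$. So $\varphi$ is umbilic. ∎

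## 3. Basic formulas and the optimal extension

Norms and inner products on $TM$ refer to $g$, and a subscript $+$ indicates $g_+$. Norms of $du$ and $\nabla du$ always refer to $h_+$ and $g_+$. The letters $V,W$ denote vector fields on $N$.

Put $\rho=\log x$, $\nu=x\partial_x$ and $e_0=s\partial_s$. Define

$$G=g_x-\tfrac12x\partial_xg_x=g+O(x^3),\qquad S=g_x^{-1}G=1+x^2P+O(x^3).$$

Define $H=h+O(s^3)$ and $T=1+s^2Q+O(s^3)$ from $h_s$ in the same way. The connection of $h_+$ is given by

$$\nabla_{e_0}e_0=0,\qquad\nabla_Ve_0=\nabla_{e_0}V=-TV,\qquad\nabla_VW=\nabla^{h_s}_VW+s^{-2}H(V,W)e_0,$$

and similarly for $g_+$.

Extend a local $h$-orthonormal frame $\bar e_1,\dots,\bar e_q$ by solving $s\partial_s\bar e_i=(T-1)\bar e_i$, and put $e_i=s\bar e_i$. Then $(e_I)_{0\le I\le q}$ is $h_+$-orthonormal, and

$$\nabla_{e_0}e_I=0,\qquad\nabla_{e_i}e_0=-e_i+O(s^2),\qquad\nabla_{e_i}e_j=\delta_{ij}e_0+O(s).\tag{4}$$

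For $u=(x,y)$, write $B=\nabla du=B^\nu\nu+B^M$ with $B^M$ tangent to $M$. For vector fields $\eta,\eta'$ on $Y$,

$$\begin{aligned}B^\nu(\eta,\eta')&=\nabla^2\rho(\eta,\eta')+x^{-2}G(dy\,\eta,dy\,\eta'),\\ B^M(\eta,\eta')&=\nabla^{g_x}_\eta(dy\,\eta')-dy(\nabla_\eta\eta')-(\eta\rho)S\,dy\,\eta'-(\eta'\rho)S\,dy\,\eta .\end{aligned}\tag{5}$$

Here $\rho$ stands for $\rho\circ u$, and $\nabla^{g_x}$ uses the Christoffel symbols of $g_x$ at the image point.

Introduce

$$\ell=e^f=x/s,\qquad b=s^{-2}e_0f,\qquad A=x^{-2}dy(e_0).$$

Then (5) becomes

$$\begin{aligned}
B^\nu(e_0,e_0)&=e_0e_0f+x^2G(A,A),\\
B^\nu(V,e_0)&=s^2Vb+(TV)f+G(A,dyV),\\
B^\nu(V,W)&=\nabla^{h_s}df(V,W)-(s^{-2}+b)H(V,W)+x^{-2}G(dyV,dyW),\\
B^M(e_0,e_0)&=\nabla^{g_x}_{e_0}(x^2A)-2(1+s^2b)x^2SA,\\
B^M(V,e_0)&=\nabla^{g_x}_V(x^2A)+dy\,TV-(1+s^2b)S\,dyV-(Vf)x^2SA,\\
B^M(V,W)&=\nabla^{g_x}_V(dyW)-dy(\nabla^{h_s}_VW)-\ell^2H(V,W)A-(Vf)S\,dyW-(Wf)S\,dyV.
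\end{aligned}\tag{6}$$

Suppose that $f$, $b$, $A$ and the first tangential derivatives of $f$ and $y$ are bounded. Then the last two lines give

$$s^{-2}B^M(V,e_0)=\ell^2\big(\nabla_VA+(Vf)A-P\,dyV\big)+dy\,QV-b\,dyV+O(s),\tag{7}$$

$$B^M(V,W)=\nabla dy(V,W)-\ell^2h(V,W)A-(Vf)\,dyW-(Wf)\,dyV+O(s^2),\tag{8}$$

where the connections are now those of $h$ and $g$.

The next construction extends the ansatz used for curves in [FH, M].

**Lemma 2.** Let $\varphi$ be a smooth umbilic immersion and let $a\in C^\infty(N)$. Put $b=\frac12(a-\lambda^2|\alpha|^2)$ and

$$u^a=\Big(s\lambda e^{s^2b/2},\ \exp^g_\varphi\big(\tfrac12s^2\lambda^2\alpha\big)\Big).$$

Then

$$|\nabla du^a|=\sqrt{\Omega(a)}\,s^2+O(s^3),\qquad\tau(u^a)=(1-q)as^2\nu+O(s^3).$$

The components of the last remainder in orthonormal frames keep their order under $s\partial_s$ and tangential derivatives.

*Proof.* Here $f=\log\lambda+\frac12s^2b$ and $A=\alpha+O(s^2)$. Differentiating $\omega(W)=-\langle\alpha,\varphi_*W\rangle$ and using (3) gives

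$$\lambda^{-2}\langle\nabla_V(\lambda^2\alpha),\varphi_*W\rangle=-\big(\nabla\omega+\lambda^2|\alpha|^2h\big)(V,W).$$

Hence

$$g(dyV,dyW)=\lambda^2\big(h-s^2(\nabla\omega+\lambda^2|\alpha|^2h)\big)(V,W)+O(s^4).$$

Also $\nabla^g_{e_0}(x^2A)=2x^2A$, because $y$ is a geodesic in the parameter $s^2/2$. Now (6)–(8) give

$$\begin{aligned}
B^\nu(e_0,e_0)&=as^2+O(s^4),&B^M(e_0,e_0)&=O(s^4),\\
B^\nu(V,e_0)&=O(s^2),&B^M(V,e_0)&=s^2\big(E-\tfrac a2d\varphi\big)V+O(s^3),\\
B^\nu(V,W)&=-a\,h(V,W)+O(s),&B^M(V,W)&=O(s^2).
\end{aligned}$$

In orthonormal frames, each argument $V,W$ contributes a factor $s$, and $B^M$ acquires a factor $x^{-1}$. Both formulas follow. By (1), all remainders are stable under the stated derivatives. ∎

Taking $a=a_*$ proves the sharpness assertion of Theorem A.

## 4. Proof of Theorem A

By properness, $x\to0$ uniformly as $s\to0$. We shrink $\delta$ so that $u$ takes values in the collar of $X$, and we work over a small ball $U\subset N$. All estimates are locally uniform in $t$. We use the following observation.

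$(*)$ *If $F$ is bounded and $e_iF$ converges locally uniformly as $s\to0$, then the limit is zero.*

Indeed, $e_iF=s\bar e_iF$ tends to zero in distributions on $U$.

**Step 1. The map is asymptotically a homothety.** Let $\hat g=u^*g_+$. We have $|\nabla\hat g|\le2|du||B|$. By (4), $\big|\partial_s|du|^2\big|\le Cs|du|$, so $du$ is bounded and $\nabla\hat g=O(s^2)$. Integrating in $s$ gives

$$\hat g_{IJ}=\hat g^0_{IJ}(t)+O(s^2)$$

with $\hat g^0$ continuous. Again by (4),

$$e_i\hat g_{00}=-2\hat g_{0i}+O(s^2),\qquad e_i\hat g_{0j}=\delta_{ij}\hat g_{00}-\hat g_{ij}+O(s).$$

By $(*)$, $\hat g^0_{IJ}=c^2\delta_{IJ}$ for some function $c\ge0$. The first equation now gives $\bar e_i\hat g_{00}=O(s)$, so $c$ is constant.

If $c=0$, then $|e_0\rho|\le\hat g_{00}^{1/2}=O(s)$. This makes $\rho$ bounded, contradicting $x\to0$. So $c>0$.

**Step 2. The constant $c$ equals $1$.** Put $p=e_0\rho$ and $w=dy(e_0)$, so that $p^2+|w|_+^2=\hat g_{00}$. Let a prime denote differentiation with respect to $-\log s$. By (5),

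$$p'=(1+O(x^2))(c^2-p^2)+O(s^2).\tag{9}$$

Since $p$ is bounded, $p'=c^2-p^2+o(1)$.

Fix $t_0$. Since $\rho'=-p$ and $\rho\to-\infty$, there are arbitrarily small $s_1$ with $p(s_1,t_0)>0$. Choose one such that the $o(1)$ term has absolute value less than $c^2/2$ for $s\le s_1$. For $t$ near $t_0$ we have $p(s_1,t)>0$. Positivity persists for $s\le s_1$, because $p'>0$ wherever $p=0$. The equation

$$(c-p)'=-(c+p)(c-p)+o(1)$$

then gives $p\to c$ uniformly near $t_0$.

Thus $|du(e_0)-c\nu|_+\to0$. Since $\hat g_{01}\to0$, it follows that $e_1\rho=\langle du(e_1),\nu\rangle_+\to0$. By (4) and (5),

$$B^\nu(e_1,e_1)=e_1(e_1\rho)-c+c^2+o(1).$$

Now $(*)$ gives $c^2=c$, so $c=1$. We have shown that

$$k:=u^*g_+-h_+=O(s^2).\tag{10}$$

**Step 3. Bounds on $f$, $b$ and $A$.** By (9),

$$(1-p)'=-(2+o(1))(1-p)+O(s^2).$$

Hence $e_0f=p-1=O(s^{3/2})$. So $\ell=e^f$ converges uniformly to a positive continuous function $\lambda$.

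Differentiate $|w|_+^2=\hat g_{00}-p^2$ and use (5):

$$e_0|w|_+^2=2\langle B(e_0,e_0),w\rangle_++2p\,x^{-2}G(w,w)=(2+O(s))|w|_+^2+O(s^2)|w|_+ .$$

Thus $z=s^{-2}|w|_+^2$ satisfies $|\partial_sz|\le C(1+z)$, and so it is bounded. Since $|w|_+=x|A|_{g_x}$, the field $A$ is bounded. Also $p^2=1+O(s^2)$, so $b=s^{-2}(p-1)$ is bounded. Finally, $dyV$ is bounded because $du$ and $\ell$ are.

Put $a=s^{-2}k_{00}$, a bounded function of $(s,t)$. The components of $k$ are

$$\begin{aligned}k_{00}&=p^2-1+x^2g_x(A,A),\\ k(e_0,V)&=p\,Vf+g_x(A,dyV),\\ s^2k(V,W)&=s^2(Vf)(Wf)+\ell^{-2}g_x(dyV,dyW)-h_s(V,W).\end{aligned}$$

By (10), $k(e_0,V)=O(s)$, so $Vf$ is bounded. Therefore

$$a=2b+\ell^2|A|^2+O(s^2),\qquad Vf=-\langle A,dyV\rangle+O(s),\qquad\langle dyV,dyW\rangle=\ell^2h(V,W)+O(s^2).\tag{11}$$

**Step 4. Proof of (1) and (2).** The hypothesis gives $B^M(V,W)=O(s)$ and $B^M(V,e_0)=O(s^2)$. Inserting (11) into (8) and (7), we get

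$$\nabla dy(V,W)=\ell^2h(V,W)A-\langle A,dyV\rangle dyW-\langle A,dyW\rangle dyV+O(s),\tag{12}$$

$$s^{-2}B^M(V,e_0)+\tfrac a2dyV=\ell^2\Big(\nabla_VA-\langle A,dyV\rangle A+\tfrac12|A|^2dyV-P\,dyV\Big)+dy\,QV+O(s).\tag{13}$$

Since $\partial_sy=s\ell^2A$, the maps $y(s,\cdot)$ converge uniformly to a map $\varphi$. In local coordinates, (12) bounds $y(s,\cdot)$ in $C^2$, and (13) bounds $A(s,\cdot)$ in $C^1$. Hence $y\to\varphi$ in $C^1$, and $\varphi^*g=\lambda^2h$ by (11).

Let $\alpha$ be any subsequential uniform limit of $A(s,\cdot)$. Along that subsequence, (12) shows that $y\to\varphi$ in $C^2$ and that (3) holds. As (3) determines $\alpha$, the whole family converges. The field $\alpha$ is Lipschitz, so $\varphi\in C^{2,1}$ by (3). This proves (1).

Suppose $|B|=o(s^2)$. Then $e_0k_{00}=o(s^2)$ and $k_{00}\to0$, so $a\to0$. The left side of (13) therefore tends uniformly to zero. It follows that $A\to\alpha$ in $C^1$ and that $E=0$.

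Since $\lambda^2=|d\varphi|^2/q$, equation (3) and $E=0$ express all first derivatives of $(\varphi,d\varphi,\alpha)$ as smooth functions of $(t,\varphi,d\varphi,\alpha)$. By induction $\varphi$ is smooth. Lemma 1 proves (2).

**Step 5. Proof of (3).** Let $L_U=\limsup_{s\to0}\sup_Us^{-2}|B|$. Consider the bounded quantities

$$F_1=s^{-2}\langle B(e_0,e_0),du\,e_0\rangle_+,\qquad F_2=s^{-2}\sum_i\langle B(e_i,e_i),du\,e_0\rangle_+,\qquad F_3(V)=s^{-2}B^M(V,e_0).$$

Using coordinates on $M$, regard $F_3$ as taking values in $\varphi^*TM$. By Cauchy–Schwarz,

$$F_1^2+q^{-1}F_2^2+2\lambda^{-2}|F_3|^2\le L_U^2+o(1).\tag{14}$$

First, $F_1=\frac12s^{-2}e_0k_{00}=a+\frac12e_0a$. Next, computing $(\nabla_{e_i}k)(e_0,e_i)$ in two ways gives

$$\tfrac12e_0k_{ii}+\langle B(e_i,e_i),du\,e_0\rangle_+=e_ik_{0i}+k_{ii}-k_{00}+O(s^3).$$

With the bounded function $\theta=s^{-2}\sum_ik_{ii}$, this yields

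$$F_2=-qa-\tfrac12e_0\theta+\sum_ie_i(s^{-2}k_{0i})+O(s).$$

Finally, (13) shows that $F_3+\frac a2d\varphi\to E$ in distributions as $s\to0$.

Apply the averages

$$\mathcal A_\varepsilon F=\frac1{\log(\delta/\varepsilon)}\int_\varepsilon^\delta F(s,\cdot)\,\frac{ds}s .$$

For bounded $F$, both $\mathcal A_\varepsilon(e_0F)$ and $\mathcal A_\varepsilon(e_iF)$ tend to zero in distributions as $\varepsilon\to0$. Choose $\varepsilon_j\to0$ so that $\mathcal A_{\varepsilon_j}a$ has a weak-$*$ limit $\bar a\in L^\infty$. The averages of $(F_1,F_2,F_3)$ then converge weak-$*$ to

$$\big(\bar a,\ -q\bar a,\ E-\tfrac{\bar a}2d\varphi\big).$$

The left side of (14) is convex in $(F_1,F_2,F_3)$, so the inequality passes to averages and weak limits. Thus

$$\kappa_\varphi^2\le\Omega(\bar a)\le L_U^2\quad\text{almost everywhere on }U.$$

If $\varphi$ is smooth, $\kappa_\varphi\le L_U$ holds everywhere on $U$ by continuity. Letting $U$ range over a countable basis proves (3). ∎

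The Corollary follows from Theorem A(2), Lemma 1, and Lemma 2 with $a=0$.

## 5. Exact harmonic maps

Let $\varphi$ be a smooth umbilic immersion. If $q\ge2$, take $a=0$ and $\mu$ as in Theorem B. If $Y=\mathbb H^2$, take $a=a_*$ and $\mu=3/2$. In every case

$$\tau(u^a)=O(s^3),\qquad\mu(\mu-q)<q.$$

### 5.1. The equation

Pull back the bundle $\mathbb R\oplus\varphi^*TM$, with its metric and connection, to $Y_\delta$. For a small section $\xi=(\xi^0,\xi')$, and with $b$ as in Lemma 2, set

$$u[\xi]=\Psi(s,t,\xi)=\Big(s\lambda e^{s^2b/2+\xi^0},\ \exp_\varphi^g\big(\tfrac12s^2\lambda^2\alpha+s\lambda\xi'\big)\Big),\qquad\mathcal F(\xi)=(\partial_\xi\Psi)^{-1}\tau(u[\xi]).$$

Write $\nabla_I=\nabla_{e_I}$, $\Delta=\operatorname{tr}_{h_+}\nabla^2$ and $j\xi=(\xi,\nabla_I\xi)$. Let $\iota_i=\lambda^{-1}\varphi_*\bar e_i|_{s=0}$; these vectors are orthonormal.

Call a function of $(s,t,z)$, with $z$ in a fixed small ball, *tame* if it and all its derivatives by $s\partial_s,\partial_t,\partial_z$ are bounded.

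By the chain rule, second derivatives of $\xi$ enter $\mathcal F$ only through the term $\Delta\xi$. Modulo $s$ times tame functions of $j\xi$, we have

$$e_I\rho\equiv\delta_{0I}+\nabla_I\xi^0,\qquad\Delta\rho\equiv\Delta\xi^0-q,$$

$$\frac{dy\,e_0}{s\lambda}\equiv\xi'+\nabla_0\xi',\qquad\frac{dy\,e_i}{s\lambda}\equiv\iota_i+\nabla_i\xi',\qquad\frac{\Delta(s\lambda\xi')}{s\lambda}\equiv\Delta\xi'+2\nabla_0\xi'+(1-q)\xi'.$$

Taking the trace of (5) therefore gives

$$\begin{aligned}\mathcal F^0&\equiv\Delta\xi^0-q+e^{-2\xi^0}\Big(|\xi'+\nabla_0\xi'|^2+\sum_i|\iota_i+\nabla_i\xi'|^2\Big),\\ \mathcal F'&\equiv\Delta\xi'-(q+1)\xi'-2(\nabla_0\xi^0)(\xi'+\nabla_0\xi')-2\sum_i(\nabla_i\xi^0)(\iota_i+\nabla_i\xi').\end{aligned}$$

Define skew-symmetric endomorphisms $J_i\xi=(\langle\iota_i,\xi'\rangle,-\xi^0\iota_i)$. Then

$$\mathcal F(\xi)=\mathcal F(0)+L\xi+\mathcal R(s,t,j\xi),\qquad L\xi=\Delta\xi+2\sum_iJ_i\nabla_i\xi-\big(2q\xi^0,(q+1)\xi'\big).\tag{15}$$

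Here $\mathcal R(s,t,0)=0$, and the functions $\mathcal R$, $s^{-1}\partial_z\mathcal R(s,t,0)$ and $s^{-3}\mathcal F(0)$ are tame.

By (5), the orthonormal components of $\nabla du[\xi]$ are likewise tame functions of $(\xi,\nabla\xi,\nabla^2\xi)$. So when these are small,

$$\big||\nabla du[\xi]|-|\nabla du^a|\big|\le C\big(|\xi|+|\nabla\xi|+|\nabla^2\xi|\big).\tag{16}$$

### 5.2. Linear theory

We use weighted spaces and barriers in the manner of [GL]. Let $\mathsf C^k_\sigma=s^\sigma C^{k,1/2}(Y_\delta)$, with Hölder norms taken on unit balls of $h_+$. Let $\mathring{\mathsf C}^2_\sigma$ be the subspace of sections vanishing at $s=\delta$.

Rescaling $(s,t)$ about a point by the value of $s$ there shows that interior and boundary Schauder estimates hold with constants independent of small $\delta$.

**Lemma 3.** For $\sigma\in\{0,\mu\}$ and small $\delta$, the operator $L:\mathring{\mathsf C}^2_\sigma\to\mathsf C^0_\sigma$ is invertible, with inverse bounded independently of $\delta$.

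*Proof.* Since $\sum_i|J_i\xi|^2\le q(\xi^0)^2+|\xi'|^2$, completing the square gives

$$\tfrac12\Delta|\xi|^2\ge\langle L\xi,\xi\rangle+|\nabla_0\xi|^2+\sum_i|\nabla_i\xi+J_i\xi|^2+q|\xi|^2.$$

As $J_i\xi\perp\xi$, the two middle terms dominate $\big|\nabla|\xi|\big|^2$. Thus, wherever $\xi\ne0$,

$$(q-\Delta)|\xi|\le|L\xi|.$$

On the other hand,

$$(q-\Delta)s^\sigma=\big(q-\sigma(\sigma-q)+O(s^2)\big)s^\sigma .$$

For $\sigma\in\{-\frac12,0,\mu\}$ and small $\delta$, this is at least $c_0s^\sigma$ with $c_0>0$.

On $[\varepsilon,\delta]\times N$, with zero Dirichlet data, the maximum principle gives

$$|\xi|\le c_0^{-1}s^\sigma\sup\big(s^{-\sigma}|L\xi|\big).$$

This Dirichlet problem has index zero, so it is solvable. Letting $\varepsilon\to0$ and applying Schauder estimates gives surjectivity with a uniform bound.

If $\xi\in\mathring{\mathsf C}^2_0$ and $L\xi=0$, the maximum principle gives $|\xi|\le\varepsilon s^{-1/2}$ for every $\varepsilon>0$. Hence $\xi=0$. ∎

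The lemma remains true for $L+K$ if $K$ is a first-order operator whose coefficients are sufficiently small in $\mathsf C^0_0$. Existence in weight $\mu$ and uniqueness in weight $0$ then give

$$\xi\in\mathring{\mathsf C}^2_0,\quad(L+K)\xi\in\mathsf C^0_\mu\quad\Longrightarrow\quad\|\xi\|_{\mathsf C^2_\mu}\le C\|(L+K)\xi\|_{\mathsf C^0_\mu}.\tag{17}$$

### 5.3. Existence on a collar

We have $\|\mathcal F(0)\|_{\mathsf C^0_\mu}\le C\delta^{3-\mu}$. On the ball of radius $C_1\delta^{3-\mu}$ in $\mathring{\mathsf C}^2_\mu$, we have $\|\xi\|_{\mathsf C^2_0}=O(\delta^3)$. So on this ball $\xi\mapsto\mathcal R(j\xi)\in\mathsf C^0_\mu$ has Lipschitz constant $O(\delta)$.

For $C_1$ large and then $\delta$ small, the map

$$\xi\mapsto-L^{-1}\big(\mathcal F(0)+\mathcal R(j\xi)\big)$$

is a contraction of the ball. Its fixed point satisfies

$$\mathcal F(\xi)=0,\qquad\xi|_{s=\delta}=0,\qquad\|\xi\|_{\mathsf C^2_\mu}\le C\delta^{3-\mu}.\tag{18}$$

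Thus $u[\xi]$ is a harmonic extension of $\varphi$. It is $C^1$ up to $N$ because $j\xi\to0$.

### 5.4. Proof of Theorem B

Existence has just been proved. Let $u=(x,y)$ be any harmonic extension that is $C^1$ up to $N$.

We use [AM, Lemma 4; Lemma 1.3 in the arXiv version]. It states that such a map, if $d\varphi$ is nowhere zero, satisfies

$$\partial_sx=|d\varphi|/\sqrt q,\qquad\partial_sy=0\qquad\text{on }N.$$

Here $|d\varphi|/\sqrt q=\lambda$. So $x-s\lambda$ and $\exp_\varphi^{-1}y$ are $C^1$ and vanish on $N$ together with their first derivatives. Hence $u=u[\xi]$ near $N$, with $j\xi\to0$ uniformly.

By (15), $\Delta\xi\to0$. Interior $W^{2,p}$ estimates show that $j\xi\to0$ in $C^{0,1/2}$ on unit balls. Schauder estimates then give $\xi\in\mathsf C^2_0$ on a smaller collar.

Write $\mathcal R(j\xi)=K\xi$, where the first-order operator $K$ has coefficients $\int_0^1\partial_z\mathcal R(\vartheta j\xi)\,d\vartheta$. After shrinking $\delta$, these coefficients are as small as we wish in $\mathsf C^0_0$.

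Choose a cutoff $\chi(s)$ equal to $1$ near $0$ and to $0$ near $\delta$. Then $(L+K)(\chi\xi)$ differs from $-\chi\mathcal F(0)$ by a compactly supported term, so it lies in $\mathsf C^0_\mu$. By (17), $\xi\in\mathsf C^2_\mu$.

Now (16) and Lemma 2 with $a=0$ give the asserted formula for $|\nabla du|$. The last assertion of the theorem follows from Lemma 1 and Theorem A(2). ∎

### 5.5. Proof of Theorem C

Let $\xi$ be the solution (18), with $\mu=3/2$. We must improve its decay to order $s^2$. Work in local frames parallel along $\gamma$.

Schauder estimates give $\xi\in\mathsf C^3_{3/2}$. Hence $\xi_t=\partial_t\xi$ lies in $\mathring{\mathsf C}^2_{1/2}\subset\mathring{\mathsf C}^2_0$. Differentiating (15) in $t$ gives

$$L\xi_t+\partial_z\mathcal R(j\xi)\,j\xi_t=-\partial_t\mathcal F(0)-2(\partial_tJ_1)\nabla_1\xi-(\partial_t\mathcal R)(j\xi).$$

Since $\partial_t\mathcal R$ is tame and vanishes at $z=0$, the right side has norm $O(\delta^{3/2})$ in $\mathsf C^0_{3/2}$. By (17), $\|\xi_t\|_{\mathsf C^2_{3/2}}\le C\delta^{3/2}$. Thus

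$$|s\xi_t|+|s^2\xi_{st}|+|s^2\xi_{tt}|\le C\delta^{3/2}s^{5/2}.\tag{19}$$

Also $|\mathcal R(j\xi)|\le C(s+|j\xi|)|j\xi|\le C\delta^{3/2}s^{5/2}$, and $|\mathcal F(0)|\le Cs^3$. So (15) reduces to

$$s^2\xi_{ss}-2\xi=\psi,\qquad|\psi|\le C\delta^{1/2}s^{5/2}.$$

As $\xi$ is bounded, variation of constants gives

$$\xi=c_1(t)s^2+\frac{s^2}3\int_0^s\frac{\psi(\sigma,t)}{\sigma^3}\,d\sigma-\frac1{3s}\int_0^s\psi(\sigma,t)\,d\sigma .$$

The condition $\xi(\delta,t)=0$ forces $|c_1|\le C\delta$. Together with (19), this shows

$$|\xi|+|\nabla\xi|+|\nabla^2\xi|\le C\delta s^2.$$

Now (16) and Lemma 2 with $a=a_*$ give the estimate in Theorem C. The formula for the infimum follows from Theorem A(3), and the last assertion follows from Lemma 1. ∎

## 6. Proof of Theorem D

Fix $m>0$ and put $\Lambda(R)=R^2+1-2m/R$. Let $R_0$ be the positive zero of $\Lambda$. The AdS–Schwarzschild metric [HP] is

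$$g_+=\Lambda^{-1}dR^2+\Lambda\,d\theta^2+R^2g_{S^2},\qquad R\ge R_0,$$

where $\theta$ has period $4\pi/\Lambda'(R_0)$. It is a smooth conformally compact Einstein metric on $X=\mathbb R^2\times S^2$.

In its normal form, $dx/x=-dR/\sqrt\Lambda$ and $xR\to1$, with

$$g=d\theta^2+g_{S^2},\qquad P=\tfrac12(g_{S^2}-d\theta^2).$$

Let $\gamma(t)=(0,(\cos t,\sin t,0))\in S^1\times S^2$. Then $\lambda=1$, $\alpha=0$ and $E(\partial_t)=-P\dot\gamma+\frac12\dot\gamma=0$. So $\gamma$ is a conformal geodesic.

### 6.1. Proof of (1)

Let $\eta$ be the third coordinate function on $S^2$, and put $\zeta=R\eta\in C^\infty(X)$. The warped product formulas give $|d\zeta|^2\le1+\zeta^2$ and

$$\nabla^2\zeta=\zeta\Big(\frac{\Lambda'}{2R}\big(\Lambda^{-1}dR^2+\Lambda\,d\theta^2\big)+(\Lambda-1)g_{S^2}\Big)=\zeta\big(g_++O(R^{-3})\big).\tag{20}$$

Suppose that $u:\mathbb H^2\to X$ is harmonic, has boundary value $\gamma$, and satisfies $|B|=o(s^2)$. Put $Z=\zeta\circ u$. We will show that $Z\equiv0$.

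This gives a contradiction. Indeed, the $S^2$-component of $u$ would map the closed disc continuously into the equator, with degree one on the boundary.

*Decay of $Z$.* By Section 4, $x/s\to1$ and $A\to\alpha=0$. Hence $\partial_sy=o(s)$, so $\eta\circ u=o(s^2)$ and $Z=o(s)$. By (10) and (20),

$$(s\partial_s)^2Z=\nabla^2\zeta(du\,e_0,du\,e_0)+d\zeta\big(B(e_0,e_0)\big)=Z+o(s^2).$$

Variation of constants gives $Z=c_1(t)s+c_2(t)s^{-1}+o(s^2)$. Since $Z=o(s)$, we conclude that $Z=o(s^2)$ uniformly.

*A regular equation.* Harmonicity, (10) and (20) give $\Delta Z=(2+O(s^2))Z$. With $\sigma=2\operatorname{artanh}(s/2)$ we have $h_+=(d\sigma^2+dt^2)/\sinh^2\sigma$. So $v=Z/\sigma^2$ satisfies

$$v_{\sigma\sigma}+\frac4\sigma v_\sigma+v_{tt}=\mathcal Vv$$

with $\mathcal V$ bounded, and $v\to0$ as $\sigma\to0$.

We use the classical device of regarding $\sigma$ as $|z|$ for $z\in\mathbb R^5$. Then $v$ is a continuous $O(5)$-invariant function near the origin of $\mathbb R^5\times\mathbb R$. It vanishes on the axis $z=0$ and solves $\Delta_{\mathbb R^6}v=\mathcal Vv$ off the axis. The axis has codimension five and $v$ is bounded, so the equation holds across it in distributions. In particular $v\in W^{2,p}_{\rm loc}$ for all finite $p$.

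*Vanishing to infinite order.* Let $D(\varepsilon)$ be the supremum of $|v|$ on the ball of radius $\varepsilon$ about the origin. Suppose that $v$ does not vanish to infinite order there. Then $D(2\varepsilon_j)\le CD(\varepsilon_j)$ for some sequence $\varepsilon_j\to0$.

The functions $v(\varepsilon_j\,\cdot)/D(\varepsilon_j)$ are bounded on the ball of radius $2$, and their Laplacians tend uniformly to zero. A subsequence converges locally uniformly to a harmonic function $v_\infty$, and the supremum of $|v_\infty|$ on the unit ball is $1$.

By invariance, $v_\infty=\sum_{l\ge0}|z|^{2l}v_l(t)$ near the origin, and $v_0=0$. Harmonicity gives

$$(2l+2)(2l+5)\,v_{l+1}=-v_l''.$$

So $v_\infty=0$, a contradiction. Thus $v$ vanishes to infinite order.

The strong unique continuation theorem [Ar, JK] says that a $W^{2,2}_{\rm loc}$ solution of $\Delta v=\mathcal Vv$ on a connected Euclidean domain, with $\mathcal V$ locally bounded, is zero if it vanishes to infinite order at a point. Hence $Z$ vanishes on an open set. By (20), $Z$ solves an equation of this type on the whole Poincaré disc. Therefore $Z\equiv0$. ∎

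### 6.2. Proof of (2)

Suppose that an extension $u$ of $\gamma$ has $|B|=o(s^3)$. Integrating $e_0k_{IJ}=o(s^3)$ and using (10) gives $k=o(s^3)$.

Let $\mathcal W$ be the curvature tensor of $g_+$ minus that of constant curvature $-1$. Then $|\mathcal W|=O(R^{-3})$. A plane spanned by $\nu$ and a direction tangent to $S^2$ has sectional curvature

$$-\frac{\Lambda'}{2R}=-1-mR^{-3}.$$

The Ricci identity for $du$ reads

$$(\nabla_{e_0}B)(e_1,e_1)-(\nabla_{e_1}B)(e_0,e_1)=\mathcal W(du\,e_0,du\,e_1)\,du\,e_1-k_{11}\,du\,e_0+k_{01}\,du\,e_1.$$

For a $C^2$ map it holds weakly, by local approximation in $C^2$.

By Section 4, $du\,e_0=\nu+o(1)$, the vector $du\,e_1$ is within $o(1)$ of a unit vector tangent to $S^2$, and $sR\to1$. So the inner product of the right side with $\nu$ is $-ms^3(1+o(1))$.

Pair the identity with $\chi\,\nu\circ u$ and integrate. Here $\chi\ge0$ is a fixed nonzero radial bump function on a unit ball of $\mathbb H^2$, centred at $(s_1,t_1)$ with $s_1\to0$. Since $\nabla(\nu\circ u)$ is bounded, integration by parts shows that the left side is $o(s_1^3)$. The right side is at most $-c\,s_1^3$ for some $c>0$. This is a contradiction. ∎
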